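\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\uS}{\underline{\Sigma}}
\newcommand{\uP}{\underline{P}}
\newcommand{\ut}{\underline{\theta}}
\newcommand{\hut}{\hat{\underline{\theta}}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\sd}{\mathsf d}
\newcommand{\Q}{\mathrm Q}
\newcommand{\fdr}{\mathsf{FDR}}
\newcommand{\pow}{\mathsf{PWR}}
\newcommand{\LP}{\mathsf{LP}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
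\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{Power of knockoff filters for arbitrary Gaussian designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Rigollet showed that the knockoff filter with debiased Lasso statistics is consistent when the \emph{effective signal deficiency} (ESD), a functional of the diagonal of the extended precision matrix, vanishes. Their theorem assumes a distributional limit that is suggested by the replica method and can fail. We remove this assumption and find the exact range in which the criterion is valid. If $n/p\to\delta>2$, we give a necessary and sufficient condition for consistency, for every nonsingular Gaussian law of the predictors and knockoffs. We also obtain the optimal dependence of the power on the ESD and, for predictors of bounded variance, the asymptotic power itself. No condition on eigenvalues is needed. For every $\delta\le2$ the criterion is false: the ESD and the power can both tend to zero. Replacing the Lasso by best subset selection makes a vanishing ESD sufficient as soon as $\delta$ exceeds the fraction of nonzero coefficients, and this threshold cannot be lowered.
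\end{abstract}

\section{Introduction}

A variable selection procedure should find most of the relevant predictors while reporting few irrelevant ones. We study this task in the linear model, where we observe $n$ independent copies of
\[
Y=X^\top\theta+\xi,\qquad X\sim\cN(0,\Sigma),\qquad \xi\sim\cN(0,n\sigma^2),
\]
with $\xi$ independent of $X$, $\Sigma$ known and $\theta\in\R^p$ unknown. The scaling of the noise is that of \cite{LR}. The indices in $\cH_1:=\{j:\theta_j\ne0\}$ are called signals and the others nulls. The false discovery rate and the power of a selected set $\hat\cH$ are
\[
\fdr:=\E\frac{|\hat\cH\setminus\cH_1|}{|\hat\cH|\vee1},\qquad
\pow:=\E\frac{|\hat\cH\cap\cH_1|}{|\cH_1|}.
\]

The knockoff filter \cite{BC15,CFJL} controls the FDR by comparing each predictor with a synthetic copy. The version analyzed by Liu and Rigollet \cite{LR} has three steps.
\begin{enumerate}
\item {\bf Knockoffs.} Choose $S=\diag(s_1,\dots,s_p)$. For each observation draw $\tilde X$, independently of $Y$ given $X$, so that $(X,\tilde X)\sim\cN(0,\uS)$, where
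\[
\uS=\begin{bmatrix}\Sigma&\Sigma-S\\ \Sigma-S&\Sigma\end{bmatrix}\succ0 .
\]
The choice of $S$ is the \emph{knockoff mechanism}. Write $\uP:=\uS^{-1}$ and $\ut:=(\theta,0)\in\R^{2p}$, and let $\bZ=[\bX,\tilde\bX]$ be the $n\times2p$ design matrix.
\item {\bf Scores.} Compute the Lasso and its debiased version \cite{JM},
\[
\hut:=\argmin_{t\in\R^{2p}}\Big\{\frac1{2n}\|\bY-\bZ t\|^2+\lambda\|t\|_1\Big\},\qquad
\hut^u:=\hut+\frac{\sd}{n}\uP\bZ^\top(\bY-\bZ\hut),
\]
where $1/\sd:=1-\|\hut\|_0/n$. (If $\sd=\infty$, put $\hut^u=0$.) Let $\Delta_j:=|\hut^u_j|-|\hut^u_{j+p}|$.
\item {\bf Selection.} Given $q\in(0,1)$, select $\{j:\Delta_j\ge T\}$, where $T$ is the smallest positive $t\in\{|\Delta_1|,\dots,|\Delta_p|\}$ with
\begin{equation}\label{e:thr}
1+\#\{j:\Delta_j\le-t\}\le q\,\#\{j:\Delta_j\ge t\},
\end{equation}
and $T=\infty$ if there is none.
\end{enumerate}
Swapping $X_j$ with $\tilde X_j$ changes the sign of $\Delta_j$ and leaves the other scores unchanged, so $\fdr\le q$ \cite{CFJL}. The additive $1$ in \eqref{e:thr}, omitted in \cite{LR}, plays no role in our results on power.

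The power depends on $\Sigma$ and $S$. Liu and Rigollet identified a simple criterion: the power is close to one when most diagonal entries of $\uP$ are small. Unlike an eigenvalue condition, this criterion tolerates a few nearly collinear predictors. However, their proof assumes that the errors of $\hut^u$ have a \emph{standard distributional limit}, and the results that justify such a limit require eigenvalue conditions. Moreover, when $n/p\to\delta\le2$, their bound involves an effective noise level that depends on the design. It was therefore not known for which designs and sampling rates the criterion is correct.

\medskip\noindent{\bf Our contribution.}
We show that the criterion is valid for all designs if and only if $\delta>2$ (Theorem~\ref{t:main}). The positive part comes from a comparison of the filter with a Gaussian sequence model, valid for every $\uS\succ0$ (Theorem~\ref{t:gauss}). The comparison also yields the asymptotic power and the optimal form of the power bound of \cite{LR} (Theorem~\ref{t:upper} and Corollary~\ref{c:rate}). The failure for $\delta\le2$ is caused by the Lasso. With another pilot estimator, the criterion remains sufficient down to the information-theoretic threshold (Theorem~\ref{t:subset}).

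\medskip\noindent{\bf Notation.}
We write $[p]=\{1,\dots,p\}$, $e_j$ for the standard basis vectors, $\|\cdot\|$ for the Euclidean and operator norms, and $\Q(x)=\p[\cN(0,1)>x]$. For $x\in[0,\infty)^p$,
\[
\|x\|_{\LP}:=\inf\{\epsilon>0:\#\{j:x_j\ge\epsilon\}\le\epsilon p\}
\]
is the L\'evy--Prokhorov distance from the empirical law of $x$ to the point mass at zero. Limits are taken as $p\to\infty$ unless stated otherwise. The positive constants $c,C$ do not depend on $p$.

\section{Existing work}

The closest results are Theorem~5 and Proposition~6 of \cite{LR}. The theorem assumes that the empirical law of $(\ut_j,(\hut^u_j-\ut_j)/\tau,\uP_{jj})$ converges almost surely to that of $(\Theta,\Upsilon^{1/2}Z,\Upsilon)$, with $\tau$ deterministic and $Z$ an independent standard Gaussian. It then bounds the power from below. The proposition is a converse, for equal signals on a random support and small $q$, under a stronger limit assumption.

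\smallskip\noindent{\sc Power of knockoffs:}
For independent predictors, the limiting power is computed in \cite{WBC,WSBBC,WJ}. For correlated predictors, \cite{FDLL} proves consistency for sparse signals under eigenvalue conditions, and \cite{KLM} derives phase diagrams for rare and weak signals. Spector and Janson \cite{SJ} show that common mechanisms can be powerless and propose better ones. Li and Fithian \cite{LF} bound the power of all fixed-design knockoff filters. The decomposition into sums and differences used below appears in \cite{BC19,LF}.

\smallskip\noindent{\sc Debiased Lasso:}
The Gaussian limit for correlated designs was predicted in \cite{JM}. Celentano, Montanari and Wei \cite{CMW} prove it for covariances with spectrum bounded above and below. Bellec and Zhang \cite{BZ23} prove asymptotic normality of a single contrast, for most directions, using the second order Stein formula \cite{BZ21}. We use that formula too, together with a leave-out argument related to those of \cite{CMW,Liu}. The data-dependent threshold requires \emph{joint} laws of coordinates, and we obtain these without any control of the spectrum. When $\delta\le2$ we assume $\sd=O_\p(1)$, a condition that Bellec \cite{Bel} relates to boundedness of the Lasso risk.

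\smallskip\noindent{\sc Limits of recovery:}
Widely separated scales in the design are known to harm the Lasso \cite{PM}. For independent predictors and continuously distributed signals, recovery at vanishing noise has a threshold where the sampling rate equals the sparsity rate \cite{WV,RG}.

\section{Overview of the main results}

Throughout, $\sigma,\lambda>0$ are fixed, $k:=|\cH_1|$, and
\[
n/p\to\delta\in(0,\infty),\qquad k/p\to\alpha\in(0,1),\qquad \|\theta\|_1\le\beta p
\]
for a constant $\beta$. We also assume that the empirical law of $(|\theta_j|)_{j\in\cH_1}$ converges weakly to a probability measure $\mu$ on $(0,\infty)$. These conditions follow from those of \cite{LR}. The matrices $\uS\succ0$ form an arbitrary sequence.

\begin{defn}
Following \cite{LR}, the \emph{effective signal deficiency} is
\[
L:=\limsup_{p\to\infty}\|(\uP_{jj})_{j\in[p]}\|_{\LP}.
\]
The filter is \emph{consistent} if $\pow\to1$ for every fixed $q\in(0,1)$.
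\end{defn}

For a consistent filter one can let $q$ decrease slowly and obtain $\fdr+(1-\pow)\to0$.

Put $K:=2\Sigma-S$, $a_j:=(K^{-1})_{jj}$ and $b_j:=1/s_j$. Then
\begin{equation}\label{e:P}
\uP=\frac12\begin{bmatrix}K^{-1}+S^{-1}&K^{-1}-S^{-1}\\K^{-1}-S^{-1}&K^{-1}+S^{-1}\end{bmatrix},
\qquad \uP_{jj}=\frac{a_j+b_j}2 .
\end{equation}
Signals and nulls depend on these two variances in different ways. Define
\[
v_j:=a_j\vee b_j\quad\text{for }j\in\cH_1,\qquad v_j:=a_j\wedge b_j\quad\text{for }j\notin\cH_1 .
\]

\begin{thm}\label{t:main}
{\rm(a)} Let $\delta>2$. The filter is consistent if and only if $\|v\|_{\LP}\to0$. In particular, $L=0$ implies consistency for every signal sequence. Conversely, if $L>0$ and the entries of $\theta$ are permuted uniformly at random, then for every $q\in(0,1)$,
\[
\limsup\,(1-\pow)\ge L\int\Q\Big(\frac{x}{\sigma\sqrt{2L}}\Big)\mu(dx)>0 .
\]
{\rm(b)} Let $0<\delta\le2$ and $\alpha\in(0,1)$. There is a sequence of instances with $n/p\to\delta$, $\theta\in\{0,1\}^p$ and $\Sigma_{11}=\dots=\Sigma_{pp}$ such that $\|\uP\|\to0$ and $\p[\sd<\infty]\to1$, but $\pow\to0$ for every $q\in(0,1)$.
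\end{thm}

Sections~\ref{s:gauss} and~\ref{s:general} contain the quantitative results behind part (a). They hold for every $\delta>0$ provided that $\sd=O_\p(1)$, which means that the Lasso leaves a positive fraction of the $n$ degrees of freedom unused. This condition concerns an observed quantity. It is automatic for $\delta>2$, because $\|\hut\|_0\le2p$. Section~\ref{s:small} treats small sampling rates. The proofs are in the appendices.

\section{Baseline: a Gaussian sequence model}\label{s:gauss}

Let $U_j:=\hut^u_j+\hut^u_{j+p}$ and $V_j:=\hut^u_j-\hut^u_{j+p}$. Then
\begin{equation}\label{e:Delta}
\Delta_j=\sign(U_jV_j)\,(|U_j|\wedge|V_j|),
\end{equation}
which is a continuous map from $[-\infty,\infty]^2$ to $[-\infty,\infty]$. The \emph{Gaussian model} with noise level $\tau$ is
\[
U^*:=\theta+\sqrt2\,\tau K^{-1/2}g_1,\qquad V^*:=\theta+\sqrt2\,\tau S^{-1/2}g_2,
\]
where $g_1,g_2\sim\cN(0,I_p)$ are independent of each other and of the data. Define $\Delta^*$ by \eqref{e:Delta}, and let $\pow^*(q)$ be the power of the rule \eqref{e:thr} applied to $\Delta^*$. The relevant noise level is
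\[
\hat\tau:=\sd\,\|\bY-\bZ\hut\|/n .
\]

\begin{thm}\label{t:gauss}
Assume $\sd=O_\p(1)$. Let $\tau$ be either $\hat\tau$ or a deterministic sequence with $\hat\tau-\tau\to0$ in probability.

{\rm(a)} For every $\ell\ge1$ and every continuous $f:[-\infty,\infty]^{2\ell}\to\R$,
\[
\frac1{p^\ell}\sum_{j_1,\dots,j_\ell\in[p]}\Big|\E f\big((U_{j_i},V_{j_i})_{i\le\ell}\big)-\E f\big((U^*_{j_i},V^*_{j_i})_{i\le\ell}\big)\Big|\to0 .
\]

{\rm(b)} If moreover $\max_j\Sigma_{jj}=O(1)$, then for all $0<q_-<q<q_+<1$,
\[
\pow^*(q_-)-o(1)\le\pow(q)\le\pow^*(q_+)+o(1).
\]
\end{thm}

Part (b) covers all nonsingular correlation matrices. The function $\pow^*$ is nondecreasing, so whenever it converges pointwise, $\pow(q)$ has the same limit for all but countably many $q$.

The noise level is the one predicted by the replica method \cite{JM}. For $g\sim\cN(0,I_{2p})$ let
\[
\ut_{\tau,\gamma}:=\argmin_t\Big\{\frac\gamma2\|\uS^{1/2}(t-\ut)-\tau g\|^2+\lambda\|t\|_1\Big\},
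\]
and consider the equations
\begin{equation}\label{e:fp}
\tau^2=\sigma^2+\frac1n\E\|\uS^{1/2}(\ut_{\tau,\gamma}-\ut)\|^2,\qquad
\gamma=1-\frac1n\E\|\ut_{\tau,\gamma}\|_0 .
\end{equation}

\begin{prop}\label{p:fp}
If $\sd=O_\p(1)$ and $(\tau_*,\gamma_*)$ is a positive solution of \eqref{e:fp} with $\tau_*=O(1)$, then $\hat\tau-\tau_*\to0$ in probability. If $\delta>2$, then for large $p$ there is a solution with
\begin{equation}\label{e:taubar}
\tau_*\le\bar\tau+o(1),\qquad \bar\tau^2:=\frac{\delta\sigma^2}{\delta-2}+\frac{\delta\lambda\beta}{(\delta-2)^2}.
\end{equation}
\end{prop}

Theorem~\ref{t:gauss} is stated as a comparison because a standard distributional limit need not exist. For example, take $S=I$ and $K^{-1}=I+\mathbf 1\mathbf 1^\top$. Then $\uP_{jj}=3/2$, but all the $U_j^*$ share a Gaussian term of constant size. By part (a), the empirical law of the errors remains random in the limit.

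\section{Results for general knockoff mechanisms}\label{s:general}

We first give the counterpart of \cite[Theorem~5]{LR}. For $\delta>2$ its assumptions on $\sd$ and $\hat\tau$ always hold, with $\bar\tau$ as in \eqref{e:taubar}.

\begin{thm}\label{t:upper}
Assume $\sd=O_\p(1)$ and $\hat\tau\le\bar\tau+o_\p(1)$ for a constant $\bar\tau$. Define $z_q$ by $\Q(z_q)=q\alpha/16$. If $0<L<q\alpha/16$, then
\[
\limsup\,(1-\pow)\le\frac L\alpha+\frac{10}q\int\Q\Big(\frac{x}{2\bar\tau\sqrt L}-z_q\Big)\mu(dx).
\]
If $\mu$ is supported in $[x_0,\infty)$ with $x_0>0$, the first term can be replaced by $\frac L\alpha\big(\frac12+4\bar\tau z_q\sqrt L/x_0\big)$.
\end{thm}

The converse holds for every level and every deterministic signal.

\begin{prop}[Lower bound]\label{p:lower}
If $\sd=O_\p(1)$, then for every $q\in(0,1)$,
\[
1-\pow\ge\frac1k\sum_{j\in\cH_1}\Q\bigg(\frac{|\theta_j|}{\sigma\sqrt{2\uP_{jj}}}\bigg)-o(1).
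\]
\end{prop}

Fix $\delta>2$, $q$ and the signal sequence. Let $\mathcal W(L)$ be the supremum of $\limsup(1-\pow)$ over all covariance sequences with ESD at most $L$.

\begin{cor}\label{c:rate}
As $L\to0$, if $\mu$ is supported away from zero, then $\mathcal W(L)=(1+o(1))L/(2\alpha)$. If instead $\mu((0,x])\asymp x^r$ near zero for some $r>0$, then $\mathcal W(L)\asymp L+L^{r/2}$.
\end{cor}

In these two cases the proof in \cite{LR} gives, under its limit assumption, the upper bounds $(4+o(1))L/\alpha$ and $O(L+L^{r/4})$.

\section{Small sampling rates}\label{s:small}

When $n<2p$, the Lasso can fit a group of signals at almost no $\ell_1$ cost by using directions of much larger variance. The omitted signals then act as noise and inflate $\hat\tau$. This happens even when the spectrum is bounded and the signals are very sparse.

\begin{prop}\label{p:fail}
Let $\delta<2$, $\alpha,q\in(0,1)$ and $\epsilon>0$. There is a sequence of instances with $\theta\in\{0,1\}^p$, $\Sigma_{11}=\dots=\Sigma_{pp}$, $\|\uS\|=O(1)$ and $\|\uP\|\le\epsilon$ such that, for every fixed $\lambda>0$, we have $\sd=O_\p(1)$ and $\limsup\pow\le\epsilon$.
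\end{prop}

Hence the dependence on the noise level in \cite[Theorem~5]{LR} and in Theorem~\ref{t:upper} cannot be removed for $\delta<2$.

Now keep the same knockoffs and change the pilot estimator. Fix $\alpha<\alpha'<\delta'<\delta$. Split the data into $(\bZ_1,\bY_1)$ and $(\bZ_2,\bY_2)$, with $n_1=\lfloor\delta'p\rfloor$ and $n_2=n-n_1$ rows, and put
\begin{equation}\label{e:subset}
\check\ut:=\argmin_{\|t\|_0\le\alpha'p}\|\bY_1-\bZ_1t\|,\qquad
\check\ut^u:=\check\ut+\frac1{n_2}\uP\bZ_2^\top(\bY_2-\bZ_2\check\ut).
\end{equation}

\begin{thm}\label{t:subset}
{\rm(a)} Let $\delta>\alpha$. The filter with scores $|\check\ut^u_j|-|\check\ut^u_{j+p}|$ has $\fdr\le q$, and it is consistent whenever $L=0$.

{\rm(b)} Let $\delta<\alpha$, let $\Sigma$ be any multiple of the identity, possibly depending on $p$, and draw the $\theta_j$ independently, equal to zero with probability $1-\alpha$ and standard Gaussian otherwise. Then every selection procedure has $\liminf\{\fdr+(1-\pow)\}\ge c(\alpha,\delta)>0$.
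\end{thm}

Part (b) is a converse of a known type \cite{RG}, included to show that the range in (a) is sharp. The estimator \eqref{e:subset} requires an exhaustive search. We do not determine the best range for statistics computable in polynomial time, and we leave the case $\delta=\alpha$ open.

\appendix

\section{Preliminaries}

Write $\bZ=G\uS^{1/2}$ and $\bY=\bZ\ut+\sigma\sqrt n\,\varepsilon$, where $G$ and $\varepsilon$ have independent standard Gaussian entries. Put
\[
h:=\hut-\ut,\quad \hat w:=\uS^{1/2}h,\quad \hat\gamma:=1/\sd,\quad
R:=\frac{\sigma\varepsilon}{\sqrt n}-\frac{G\hat w}n,\quad
\phi(w):=\lambda\|\ut+\uS^{-1/2}w\|_1 .
\]
Then $\hat w$ minimizes $\frac n2\|\sigma\varepsilon/\sqrt n-Gw/n\|^2+\phi(w)$. Hence $G^\top R\in\partial\phi(\hat w)$, and when $\sd<\infty$,
\begin{equation}\label{e:iso}
\hat\tau=\|R\|/\hat\gamma,\qquad \uS^{1/2}(\hut^u-\ut)=\hat w+G^\top R/\hat\gamma .
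\end{equation}
Comparing the objective at $\hat w$ and at $0$ gives
\begin{equation}\label{e:basic}
\|R\|^2\le\sigma^2\|\varepsilon\|^2/n+2\lambda\beta p/n,\qquad \E\|h\|_1\le Cp .
\end{equation}

We use two published facts here. First, the Lasso solution is almost surely unique and has at most $n$ nonzero entries. Its fitted value and residual are $1$-Lipschitz in $\bY$, and the divergence of the fitted value is $\|\hut\|_0$ almost everywhere \cite{TT,Tib}. Second, for Lipschitz $f:\R^n\to\R^n$ and $z\sim\cN(0,I_n)$, by \cite[Theorem~2.1]{BZ21},
\begin{equation}\label{e:stein}
\E\big(z^\top f(z)-\operatorname{div}f(z)\big)^2\le\E\|f(z)\|^2+\E\|\nabla f(z)\|_F^2 .
\end{equation}
Apply \eqref{e:stein} to $R$ as a function of $\varepsilon$. Its divergence is $\sigma\sqrt n\,\hat\gamma$, so
\begin{equation}\label{e:gamma}
\hat\gamma=\frac{\varepsilon^\top R}{\sigma\sqrt n}+O_\p(n^{-1/2}).
\end{equation}

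\begin{lem}\label{l:sparse}
For every $\eta>0$ there is $c>0$ with the following property. Given at most $2^{2p}$ deterministic subspaces of $\R^{2p}$ of dimension at most $(1-\eta)n$, with probability tending to one $\|Gw\|\ge c\sqrt n\|w\|$ on all of them.
\end{lem}

\begin{proof}
With probability tending to one, $\|G\|\le C\sqrt n$. It then suffices that $\|Gw\|>2c\sqrt n$ on a $(c/C)$-net of the unit sphere of each subspace. For one unit vector this fails with probability at most $(4c)^n$. The union bound $2^{2p}(3C/c)^{(1-\eta)n}(4c)^n$ tends to zero for small $c$.
\end{proof}

The vector $\hat w$ lies in the image under $\uS^{1/2}$ of the span of $\ut$ and $\{e_j:\hut_j\ne0\}$, and $\|G\hat w\|=O_\p(n)$. So Lemma~\ref{l:sparse}, \eqref{e:basic} and the Cauchy--Schwarz inequality in \eqref{e:gamma} show that if $\sd=O_\p(1)$, then
\begin{equation}\label{e:tight}
\|\hat w\|=O_\p(\sqrt n),\qquad \hat\tau=O_\p(1),\qquad \hat\tau\ge\sigma-o_\p(1).
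\end{equation}

The next lemma is the main step. It assumes nothing about $\sd$ or the spectrum.

\begin{lem}\label{l:key}
Let $O$ be a deterministic $2p\times\ell$ matrix with orthonormal columns, with $\ell$ fixed. Put $z:=GO$, $G_\perp:=G(I-OO^\top)$ and $\hat t:=O^\top\hat w$. Suppose that $\|\hat t\|=O_\p(\varrho)$ for a deterministic $\varrho\in[1,\sqrt n]$. Then there is a function $R^0$ of $(G_\perp,\varepsilon)$ with $\E\|R^0\|^2=O(1)$ such that
\[
\|R-R^0\|=O_\p(\varrho/\sqrt n),\qquad z^\top R+\hat\gamma\hat t=z^\top R^0+o_\p(\varrho).
\]
\end{lem}

\begin{proof}
\emph{A family of problems that does not involve $z$.} For $x\in\R^n$ and $y\in\R^\ell$, let $w$ minimize
\[
\frac n2\|x-G_\perp w/n\|^2+8\|y-O^\top w\|^2+\phi(w),
\]
and put $\mathcal R(x,y):=x-G_\perp w/n$. The residual of a least squares problem with a convex penalty is unique and $1$-Lipschitz in the response, which here is $(\sqrt n\,x,4y)$. Thus
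\begin{equation}\label{e:lip}
\|\mathcal R(x,y)-\mathcal R(x',y')\|^2\le\|x-x'\|^2+16\|y-y'\|^2/n .
\end{equation}
Define $R_{t,y}:=\mathcal R(\sigma\varepsilon/\sqrt n-zt/n,\,y)$ and $R^0:=R_{0,0}$. Comparison with $w=0$ shows that $R^0$ obeys the first bound in \eqref{e:basic}. Since $z$ is independent of $(G_\perp,\varepsilon)$, we have $z^\top R^0=O_\p(1)$.

Let $\hat y:=\hat t+z^\top R/16$. The condition $G^\top R\in\partial\phi(\hat w)$ reads
\[
G_\perp^\top R+16\,O(\hat y-O^\top\hat w)\in\partial\phi(\hat w),
\]
so $R=R_{\hat t,\hat y}$. The event $\Omega:=\{\|z\|\vee\|\varepsilon\|\le2\sqrt n\}$ has probability tending to one. On it, \eqref{e:lip} gives
\[
\|z^\top R\|\le\|z^\top R^0\|+4\|\hat t\|+8\|\hat y\|\le\|z^\top R^0\|+12\|\hat t\|+\tfrac12\|z^\top R\| .
\]
Hence $\|\hat y\|=O_\p(\varrho)$, and \eqref{e:lip} proves the first claim.

\emph{Deterministic parameters.} Fix $B$. For $\|t\|,\|y\|\le B\varrho$ put
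\[
D(t,y):=z^\top(R_{t,y}-R^0)+\frac{\varepsilon^\top R_{t,y}}{\sigma\sqrt n}\,t .
\]
Let $J$ be the Jacobian of $\mathcal R(\cdot,y)$ at $\sigma\varepsilon/\sqrt n-zt/n$. It exists almost surely, and $\|J\|_F^2\le n$. The Jacobians of $R_{t,y}$ with respect to the column $z_i$ and to $\varepsilon$ are $-t_iJ/n$ and $\sigma J/\sqrt n$. Two conditional applications of \eqref{e:stein} give
\begin{align*}
\E\Big(z_i^\top(R_{t,y}-R^0)+t_i\frac{\tr J}n\Big)^2&\le\E\|R_{t,y}-R^0\|^2+\frac{t_i^2}n\le\frac{C\varrho^2}n,\\
\E\Big(\frac{\varepsilon^\top R_{t,y}}{\sigma\sqrt n}-\frac{\tr J}n\Big)^2&\le\frac{\E\|R_{t,y}\|^2+\sigma^2}{\sigma^2n}\le\frac Cn,
\end{align*}
where $C$ depends on $B$. The $i$th entry of $D$ is the first bracket plus $t_i$ times the second. So $D(t,y)=O_\p(\varrho/\sqrt n)$.

\emph{Uniformity.} On $\Omega$, the map $(t,y)\mapsto R_{t,y}$ is $4/\sqrt n$-Lipschitz. As $\varrho\le\sqrt n$, this map is bounded by a constant on $\{\|t\|,\|y\|\le B\varrho\}$, and $D$ is $C$-Lipschitz there. For each $\eta>0$, this set has an $\eta\varrho$-net whose size does not depend on $p$. Therefore the supremum of $\|D\|$ over the set is $o_\p(\varrho)$. Since $B$ is arbitrary, $D(\hat t,\hat y)=o_\p(\varrho)$. Together with \eqref{e:gamma}, this is the second claim.
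\end{proof}

When $\varrho=1$, the lemma and \eqref{e:gamma} give
\begin{equation}\label{e:indep}
z^\top R+\hat\gamma\hat t=\|R^0\|\,g+o_\p(1),\qquad
(\|R\|,\hat\gamma)=\Big(\|R^0\|,\frac{\varepsilon^\top R^0}{\sigma\sqrt n}\Big)+o_\p(1),
\end{equation}
where $g\sim\cN(0,I_\ell)$ is independent of $(R^0,\varepsilon)$.

\section{Proof of Theorem~\ref{t:gauss}}

\subsection*{Part (a)}

Call $j$ regular if $|\theta_j|+\E|h_j|+\E|h_{j+p}|\le B$. By \eqref{e:basic}, all but $O(p/B)$ indices are regular. It therefore suffices to show that the summand tends to zero along any sequence of regular tuples, for fixed $B$. We may pass to subsequences freely.

Let $A$ be the matrix with the columns $(e_j+e_{j+p})/\sqrt{1+a_j}$ and $(e_j-e_{j+p})/\sqrt{1+b_j}$, for $j$ in the tuple. Then $A^\top h=O_\p(1)$, and $A^\top\uP A$ is bounded by \eqref{e:P}. By \eqref{e:tight} we may assume that $A^\top\uP A\to\Lambda$ and $\hat\tau\Rightarrow\tau_\infty\ge\sigma$. We claim that
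\begin{equation}\label{e:joint}
A^\top(\hut^u-\ut)\Rightarrow\tau_\infty\zeta,\qquad\text{with $\zeta\sim\cN(0,\Lambda)$ independent of $\tau_\infty$.}
\end{equation}

To prove this, multiply $A$ on the right by a convergent sequence of orthogonal matrices, so that $A^\top\uP A=\diag(\nu_i^2)$ and each $\nu_i$ converges. Zero columns can be discarded. For the remaining columns $A_i$, the vectors $o_i:=\uS^{-1/2}A_i/\nu_i$ are orthonormal. By \eqref{e:iso},
\[
A_i^\top(\hut^u-\ut)=\nu_i\,\sd\,\big((Go_i)^\top R+\hat\gamma\hat t_i\big),\qquad
\hat t_i:=o_i^\top\hat w=A_i^\top h/\nu_i .
\]
If $\nu_i\to0$, apply Lemma~\ref{l:key} to $o_i$ alone, with $\varrho=\nu_i^{-1}\wedge\sqrt n$. This choice is allowed by \eqref{e:tight}, and the displayed error is $\nu_i(O_\p(1)+o_\p(\varrho))=o_\p(1)$. For all the other $i$ we have $\hat t_i=O_\p(1)$. Applying \eqref{e:indep} to those $o_i$ jointly proves \eqref{e:joint}.

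By \eqref{e:P}, the normalized errors in the Gaussian model have the same limit. We may also assume that $\theta_j$ converges, and that $a_j,b_j$ converge in $[0,\infty]$, for each $j$ in the tuple. If $a_j\to\infty$, the corresponding coordinate of $\zeta$ has variance $2$. It is then almost surely nonzero, and the limit of $U_j$ is $\pm\infty$ according to its sign. The same applies to $V_j$. Thus the tuples of pairs have the same limit law on $[-\infty,\infty]^{2\ell}$ in both models. \qed

\medskip
We will use part (a) as follows. For deterministic sets $J\subset[p]$ and continuous $f$, the mixed moments of the bounded averages $p^{-1}\sum_{j\in J}f(U_j,V_j)$ are averages over tuples. Hence finitely many such averages have the same joint subsequential limit laws in both models. We call this \emph{transfer}. It extends to
\begin{gather*}
F_+(t):=\tfrac1p\#\{j:\Delta_j\ge t\},\qquad F_-(t):=\tfrac1p\#\{j:\Delta_j\le-t\},\\
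F_1(t):=\tfrac1p\#\{j\in\cH_1:\Delta_j\ge t\}
\end{gather*}
and to similar counts, at the price of an arbitrarily small change in $t$, by squeezing indicators between continuous functions. Note also that if any $t>0$ satisfies \eqref{e:thr}, then the filter selects every $j$ with $\Delta_j\ge t$.

\subsection*{Part (b)}

Fix a small $\epsilon>0$.

\emph{Large thresholds.} We show that there is a constant $\bar t$ such that, in both models and for large $p$,
\begin{equation}\label{e:tail}
\p\Big[\sup_{t\ge\bar t}\big(F_+(t)-F_-(t)\big)>\epsilon\Big]\le\epsilon .
\end{equation}
Let $J:=\{j:s_j\theta_j^2\le\eta\}$. Swapping the pairs of columns indexed by $I\subset J$ flips the signs of $(\Delta_j)_{j\in I}$. The swap preserves the law of $\bZ$, and $X-\tilde X\sim\cN(0,2S)$. So the Kullback--Leibler divergence between the laws of the original and the swapped data is $\sum_{j\in I}s_j\theta_j^2/\sigma^2$. In the Gaussian model, conditionally on $\tau\ge\sigma/2$, negating $(V_j^*)_{j\in I}$ flips the same signs and has divergence $\sum_{j\in I}s_j\theta_j^2/\tau^2$.

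In either model, let $\p'$ be the mixture of the modified laws over a uniform subset $I\subset J$. By convexity, $\mathrm{KL}(\p\|\p')\le4\eta p/\sigma^2$. Under $\p'$, the signs in $J$ are independent and uniform given the magnitudes. By the maximal form of Hoeffding's inequality, the event
\[
\mathcal A:=\Big\{\sup_{t>0}\sum_{j\in J}\sign(\Delta_j)\mathbf 1\{|\Delta_j|\ge t\}>\epsilon p/2\Big\}
\]
has $\p'[\mathcal A]\le e^{-\epsilon^2p/8}$. The entropy inequality gives
\[
\p[\mathcal A]\le\frac{\mathrm{KL}(\p\|\p')+\log2}{\log(1/\p'[\mathcal A])}\le\frac{32\eta}{\sigma^2\epsilon^2}+o(1),
\]
which is below $\epsilon/3$ for small $\eta$.

For $j\notin J$ we have $b_j<\theta_j^2/\eta$. Since $\|\theta\|_1\le\beta p$ and $\tau=O_\p(1)$, the expected fraction of indices $j\notin J$ with $|V_j^*|\ge\bar t-1$ is arbitrarily small for large $\bar t$. Transfer, Markov's inequality and the bound $|\Delta_j|\le|V_j|$ complete the proof of \eqref{e:tail}.

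\emph{Bounded thresholds.} Given $\tau$ and all the other coordinates of $(U^*,V^*)$, the variables $U_j^*$ and $V_j^*$ have variances $2\tau^2/K_{jj}$ and $2\tau^2/s_j$. On $\{\tau\ge\sigma/2\}$ these are bounded below, because $K_{jj}+s_j=2\Sigma_{jj}$. So $|\Delta_j^*|$ has a bounded conditional density given the other pairs.

Take a grid of mesh $\eta'$ in $[0,\bar t\,]$. By transfer and the density bound, the values of $F_+,F_-,F_1$ on the grid have the same subsequential limit laws in both models. We can thus couple the models so that these values differ by $o_\p(1)$. Consider the fraction of the $|\Delta_j^*|$ in each cell of the grid. By the conditional density bound, the sum of the squares of these fractions has expectation at most $C\eta'+o(1)$. So the largest fraction is small in probability when $\eta'$ is small. By monotonicity, for small $\eta'$ and large $p$, with probability at least $1-\epsilon$,
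\begin{equation}\label{e:close}
\sup_{0\le t\le\bar t}|F_\bullet(t)-F^*_\bullet(t)|\le\epsilon\qquad\text{for }\bullet\in\{+,-,1\}.
\end{equation}

\emph{Conclusion.} Work outside the exceptional events in \eqref{e:tail} and \eqref{e:close}. Suppose that the filter at level $q$ has $F_1(T)>\sqrt\epsilon$. For small $\epsilon$ we have $F_+(T)-F_-(T)\ge(1-q)\sqrt\epsilon>\epsilon$, so $T<\bar t$. Since $F_+^*(T)\ge\sqrt\epsilon-\epsilon$,
\[
1/p+F_-^*(T)\le qF_+^*(T)+2\epsilon\le q_+F_+^*(T).
\]
Hence the Gaussian filter at level $q_+$ selects at least $p(F_1(T)-\epsilon)$ signals. This gives $\pow(q)\le\pow^*(q_+)+C\sqrt\epsilon$ for large $p$. The other inequality follows by exchanging the two models. \qed

\section{Proof of Proposition~\ref{p:fp}}

\emph{Existence.} Put $w:=\uS^{1/2}(\ut_{\tau,\gamma}-\ut)$. It is a $\tau$-Lipschitz function of $g$, and $\gamma(\tau g-w)\in\partial\phi(w)$. Therefore $\|w\|^2\le\tau g^\top w+\phi(0)/\gamma$. Stein's formula gives $\E g^\top w=\tau\E\|\ut_{\tau,\gamma}\|_0\in[0,2p\tau]$. For $n>2p$ set
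\[
\gamma_0:=1-2p/n,\qquad \tau_0^2:=\sigma^2/\gamma_0+\lambda\beta p/(n\gamma_0^2).
\]
The right sides of \eqref{e:fp}, as functions of $(\tau^2,\gamma)$, map $[\sigma^2,\tau_0^2]\times[\gamma_0,1]$ continuously into itself. Brouwer's theorem gives a solution, and $\tau_0\to\bar\tau$.

\emph{Identification.} We use Gaussian comparison as in \cite{CMW}, but only for optimal values. Let $w_*$ correspond to $(\tau_*,\gamma_*)$, and put $\rho:=\gamma_*\tau_*$ and $\bar\phi:=\E\phi(w_*)/n$. By the Poincar\'e inequality, each of
\[
\|w_*\|^2,\qquad g^\top w_*,\qquad \min_w\{\gamma_*\|w\|^2/2-\rho g^\top w+\phi(w)\}
\]
has variance $O(n)$. The last minimum is attained at $w_*$ and has gradient $-\rho w_*$ in $g$. Hence, up to errors $o_\p(1)$,
\begin{equation}\label{e:conc}
\|w_*\|^2/n=\tau_*^2-\sigma^2,\qquad g^\top w_*/n=\tau_*-\rho,\qquad \phi(w_*)/n=\bar\phi .
\end{equation}
For fixed $s,\kappa>0$ and a large constant $B$ define
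\[
\Phi(s,\kappa):=\min_{\|w\|\le B\sqrt n}\Big\{\frac\kappa2\Big\|\frac{s\varepsilon}{\sqrt n}-\frac{Gw}n\Big\|^2+\frac{\phi(w)}n\Big\}.
\]

The convex Gaussian min-max theorem \cite{TOH} concerns $\min_w\max_u\{u^\top Gw+\psi(w,u)\}$ over compact convex sets, with $\psi$ continuous and convex-concave. It bounds each tail probability of this value by twice that of the value in which $u^\top Gw$ is replaced by $\|w\|u^\top g'+\|u\|g^\top w$, with $g,g'$ independent standard Gaussian vectors.

Apply it conditionally on $\varepsilon$, after writing $\frac\kappa2\|x\|^2=\max_u\{u^\top x-\|u\|^2/(2\kappa)\}$. With probability tending to one, $u$ can be restricted to a fixed ball in both problems. After maximizing over $u$, the auxiliary value is, up to $o_\p(1)$,
\[
\min_{\|w\|\le B\sqrt n}\Big\{\frac\kappa2\Big(\sqrt{s^2+\|w\|^2/n}-\frac{g^\top w}n\Big)_+^2+\frac{\phi(w)}n\Big\}.
\]
Evaluating at $w_*$ and using \eqref{e:conc}, we get, for $s$ near $\sigma$,
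\begin{equation}\label{e:up}
\Phi(s,1)\le\rho^2/2+\bar\phi+\sigma\gamma_*(s-\sigma)+C(s-\sigma)^2+o_\p(1).
\end{equation}
For a lower bound use $\kappa x_+^2/2\ge\rho x-\rho^2/(2\kappa)$. Let $\tilde\tau:=(\sigma^2+\|w_*\|^2/n)^{1/2}$. The convex function
\[
w\mapsto\rho\big(\sqrt{\sigma^2+\|w\|^2/n}-g^\top w/n\big)+\phi(w)/n
\]
has the subgradient $\gamma_*(\tau_*/\tilde\tau-1)w_*/n$ at $w_*$, whose norm is $o_\p(n^{-1/2})$. So $w_*$ minimizes it over the ball up to $o_\p(1)$, and
\begin{equation}\label{e:low}
\Phi(\sigma,\kappa)\ge\rho^2-\rho^2/(2\kappa)+\bar\phi-o_\p(1).
\end{equation}
In particular, $\Phi(\sigma,1)=\rho^2/2+\bar\phi+o_\p(1)$.

On $\{\|\hat w\|\le B\sqrt n\}$, convexity in $s$ and evaluation at $\hat w$ give
\[
\Phi(s,1)\ge\Phi(\sigma,1)+(s-\sigma)\frac{\varepsilon^\top R}{\sqrt n},\qquad
\Phi(\sigma,\kappa)\le\Phi(\sigma,1)+\frac{\kappa-1}2\|R\|^2 .
\]
Combine these with \eqref{e:gamma}, \eqref{e:up} and \eqref{e:low}. Let $s\to\sigma$ and $\kappa\to1$ from both sides, and then let $B\to\infty$, using \eqref{e:tight}. We obtain $\hat\gamma-\gamma_*\to0$ and $\|R\|-\rho\to0$ in probability. Since $\sd=O_\p(1)$, it follows that $\hat\tau-\tau_*\to0$. \qed

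\section{Proofs in Section~\ref{s:general} and proof of Theorem~\ref{t:main}(a)}

Take $\tau=\hat\tau$ in the Gaussian model. For a signal $j$ and $t>0$, conditionally on $\tau$,
\begin{equation}\label{e:one}
\Q\bigg(\frac{|\theta_j|}{\tau\sqrt{2\uP_{jj}}}\bigg)\le\p[\Delta_j^*<0]\le\frac12,\qquad
\p[|\Delta_j^*|\le t]\le\frac{2t}{|\theta_j|}.
\end{equation}
Indeed, $U_j^*$ and $V_j^*$ have the wrong sign independently, with probabilities $\pi,\pi'\le1/2$. So $\p[\Delta_j^*<0]=\pi+\pi'-2\pi\pi'\in[\pi\vee\pi',1/2]$, and $a_j\vee b_j\ge\uP_{jj}$. For the last bound we may assume $t\le|\theta_j|/2$. Every Gaussian density with mean $\theta_j$ is then at most $1/(2|\theta_j|)$ on $[-t,t]$.

\begin{proof}[Proof of Proposition~\ref{p:lower}]
A signal with $\Delta_j\le0$ is never selected. By transfer, for every $\eta>0$,
\[
1-\pow\ge\frac1k\sum_{j\in\cH_1}\p[\Delta_j^*\le-\eta]-o(1).
\]
Apply \eqref{e:one} and $\hat\tau\ge\sigma-o_\p(1)$. The error due to $\eta$ is asymptotically at most $\int(1\wedge2\eta/x)\,\mu(dx)$, which vanishes as $\eta\to0$.
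\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
The bounds are continuous in $L$, so we may increase $L$ slightly and assume that at most $Lp$ indices have $\uP_{jj}>L$. Call these indices bad and the others good. Good indices have $a_j,b_j\le2L$. Put $t:=2\bar\tau z_q\sqrt L$, and let $\omega$ be the integral in the theorem.

Let $M$ be the number of good signals with $\Delta_j<t$. Such a signal has $\sign(\theta_j)U_j<t$ or $\sign(\theta_j)V_j<t$. By transfer, $\limsup\E M/k\le2\omega$.

The $V_j^*$ are independent given $\tau$, and $|\Delta_j|\le|V_j|$. By the law of large numbers and transfer, at most $2\Q(z_q)p+o_\p(p)=qk/8+o_\p(p)$ good nulls have $|\Delta_j|\ge t$. So on $\{M\le qk/4\}$,
\[
pF_-(t)\le\Big(\frac1{16}+\frac14+\frac18\Big)qk+o_\p(p),\qquad pF_+(t)\ge\frac{11}{16}k-o(p).
\]
Hence $t$ satisfies \eqref{e:thr} on this event, up to a set of vanishing probability. By Markov's inequality,
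\[
1-\pow\le\Big(\frac4q+1\Big)\frac{\E M}k+\frac1k\sum_{\text{bad }j\in\cH_1}\p[\Delta_j<t]+o(1).
\]
The first term is asymptotically at most $10\omega/q$, and the second at most $L/\alpha$. If $\mu$ is supported in $[x_0,\infty)$, then \eqref{e:one} and transfer improve the latter to $(L/\alpha)(1/2+2t/x_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rate}]
The integral in Theorem~\ref{t:upper} is $O(e^{-c/L})$ in the first case and $O(L^{r/2})$ in the second. This gives the upper bounds. For the lower bounds take $\Sigma=S$ diagonal, with $\uP_{jj}=p$ for $\lfloor Lp\rfloor$ signals and $\uP_{jj}=L$ elsewhere. Proposition~\ref{p:lower} gives
\[
\mathcal W(L)\ge\max\Big\{\frac L{2\alpha},\ \Q\Big(\frac1{\sigma\sqrt2}\Big)\mu\big((0,\sqrt L]\big)\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
\emph{Sufficiency.} Suppose $\|v\|_{\LP}\to0$. By \eqref{e:Delta}, for every $\eta>0$, all but $o_\p(p)$ indices have $\big|\Delta_j^*-|\theta_j|\big|\le\eta$. By transfer, for every $t>0$,
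\begin{equation}\label{e:suff}
F_-(t)=o_\p(1),\qquad F_1(t)\ge\alpha\mu((2t,\infty))-o_\p(1).
\end{equation}
So every small fixed $t$ satisfies \eqref{e:thr} with probability tending to one, and $\liminf\pow\ge\mu((2t,\infty))$. Let $t\to0$. Since $v_j\le2\uP_{jj}$, the condition $L=0$ is sufficient.

\emph{Necessity.} Suppose that, along a subsequence, at least $\eta p$ signals have $v_j\ge\eta$. These have $\uP_{jj}\ge\eta/2$, and at least $\eta p/2$ of them have $|\theta_j|\le2\beta/\eta$. Proposition~\ref{p:lower} then rules out consistency.

Suppose instead that this happens for no $\eta>0$, but that $\|v\|_{\LP}\not\to0$. Then along a subsequence, at least $\eta p$ nulls have $a_j\wedge b_j\ge\eta$, for some $\eta>0$. Choose $t$ with $\mu((0,t/2))>1/2$. On $\{\tau\ge\sigma/2\}$, each of these nulls has
\[
\p[\Delta_j^*\le-2t\mid\tau]\ge\Q\big(4t/(\sigma\sqrt{2\eta})\big)^2 .
\]
By transfer, $\E F_-(t)\ge2c$ eventually, for some $c>0$. Hence $\p[F_-(t)\ge c]\ge c$. On this event, any level $q<c$ gives $T>t$. On the other hand, the signals still satisfy $\Delta_j^*\approx|\theta_j|$ as in the sufficiency part. By transfer, with probability tending to one at least $k/2$ of them have $\Delta_j<t$. So $\limsup(1-\pow)\ge c/2$.

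\emph{Random permutation.} For $\delta>2$, Proposition~\ref{p:lower} holds along every sequence of instances, so its error term is uniform over permutations of $\theta$. Averaging gives
\[
1-\pow\ge\frac1{pk}\sum_{j\in[p]}\sum_{i\in\cH_1}\Q\bigg(\frac{|\theta_i|}{\sigma\sqrt{2\uP_{jj}}}\bigg)-o(1).
\]
For $0<L'<L$, infinitely often at least $L'p$ indices have $\uP_{jj}\ge L'$. Let $L'\uparrow L$.
\end{proof}

\section{Proofs in Section~\ref{s:small} and proof of Theorem~\ref{t:main}(b)}

\begin{proof}[Proof of Proposition~\ref{p:fail}]
\emph{Construction.} Take a small $\eta>0$ with $\eta<\alpha$ and $3\eta<2-\delta$, and an even integer $N\ge1/\eta$. We use three scales,
\[
M_1:=1/\epsilon,\qquad M_2:=9NM_1/\eta^4,\qquad M_3\ge M_2,
\]
where the constant $M_3$ is chosen below. Let $\theta$ be the indicator of $B_1\cup B_2$. Here $B_1$ is a union of pairs with $|B_1|/p\to\eta$, and $B_2$ is a disjoint union of blocks of size $N$ with $|B_2|/p\to\alpha-\eta$. The matrix $K$ is block diagonal.
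\begin{itemize}
\item On each pair in $B_1$, it has eigenvalue $M_2$ along $(1,1)$ and $4M_3-3M_2$ along $(1,-1)$.
\item On each block in $B_2$, it has eigenvalue $M_1$ along $(1,-1,\dots,1,-1)$ and $M_3$ on the orthogonal complement.
\item On the nulls, it equals $M_3I$.
\end{itemize}
Put $s_j:=2M_3-K_{jj}$ and $\Sigma:=(K+S)/2$. Then $\Sigma_{jj}=M_3$ for all $j$, while $s_j=M_2$ on $B_1$ and $s_j\ge M_3$ elsewhere.

The eigenvalues of $\uS$ are those of $K$ and $S$. They lie in $[M_1,4M_3]$, and for large $p$ at most $3\eta p$ of them are below $M_3$. Let $\ut_{B_1}\in\R^{2p}$ be the indicator of $B_1$. Then
\begin{equation}\label{e:design}
\ut_{B_1}^\top\uS\,\ut_{B_1}=M_2|B_1|,\qquad \ut^\top\uP\,\ut\le k/M_2,\qquad a_j\ge\frac1{NM_1}\ \text{ for }j\in B_2 .
\end{equation}

\emph{The factor $\sd$ is bounded.} Fix a null $j$. Then $\uS e_j=M_3e_j$. The nulls are exchangeable, so $\E|h_j|=O(1)$ by \eqref{e:basic}. Apply \eqref{e:indep} with $O=e_j$. Every subsequential limit $(\gamma,\rho,t,x,g)$ in law of $(\hat\gamma,\|R\|,\hat t,z^\top R,g)$ satisfies
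\[
x+\gamma t=\rho g,\qquad g\sim\cN(0,1)\text{ independent of }(\gamma,\rho).
\]
The optimality conditions of the Lasso give $\|\bZ^\top R\|_\infty\le\lambda$, with equality at each active coordinate. Thus $|x|\le\lambda/\sqrt{M_3}$. Moreover, $\hat\gamma<1/2$ implies $\|\bZ\|\,\|R\|\ge\lambda\sqrt{n/2}$, so $\rho\ge c$ on $\{\gamma<1/2\}$. It follows that $g$ is bounded on $\{\gamma=0\}$. By independence, this event has probability zero. Hence $\sd=O_\p(1)$.

\emph{The noise level is large.} Let $E$ be the span of the eigenvectors of $\uS$ with eigenvalue at least $M_3$. Since $\dim E\ge(2-3\eta)p$ and $2-3\eta>\delta$, with probability tending to one the $n$ singular values of $\bZ$ restricted to $E$ are all at least $c\sqrt{M_3p}$. By \eqref{e:design}, with probability tending to one there is then $u\in E$ with
\[
\bZ u=\sigma\sqrt n\,\varepsilon+\bZ\ut_{B_1},\qquad
\|u\|_1\le\sqrt{2p}\,\|u\|\le Cp\sqrt{(\sigma^2+M_2)/M_3},
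\]
where $C$ depends only on $\eta$ and $\delta$. Choose $M_3$ so large that $\|u\|_1\le|B_1|/2$. The vector $\ut-\ut_{B_1}+u$ has zero residual. Therefore $\|\hut\|_1\le k-|B_1|/2$ for every $\lambda>0$, and so $\ut^\top h\le-|B_1|/2$.

Apply Lemma~\ref{l:key} to the unit vector proportional to $\uS^{-1/2}\ut$, with $\varrho=\sqrt n$, as \eqref{e:tight} allows. By \eqref{e:design}, $|\hat t|\ge|B_1|\sqrt{M_2}/(2\sqrt k)$ with probability tending to one. The lemma gives $\hat\gamma|\hat t|\le\|z\|\,\|R\|+o_\p(\sqrt n)$, so $\hat\tau\ge|\hat t|/\sqrt n-o_\p(1)$. Since $\alpha\delta<2$, we conclude that
\[
\p\big[\hat\tau\ge\eta\sqrt{M_2}/3\big]\to1 .
\]

\emph{The power is small.} Consider the Gaussian model given $\tau\ge\eta\sqrt{M_2}/3$. For a null, $\Delta_j^*$ is symmetric. For $j\in B_2$, the total variation distance between the laws of $U_j^*$ and $-U_j^*$ is at most $1/(\tau\sqrt{a_j})\le\eta$, by \eqref{e:design} and the choice of $M_2$. The same bound holds for $\Delta_j^*$ and $-\Delta_j^*$. Hence
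\[
\E[F_+^*(t)-F_-^*(t)\mid\tau]\le2\eta+o(1)\qquad\text{for all }t>0 .
\]
The blocks are independent, of bounded size and of three types. So the Dvoretzky--Kiefer--Wolfowitz inequality gives $\sup_{t>0}(F_+^*(t)-F_-^*(t))\le2\eta+o_\p(1)$. At level $q_+:=(1+q)/2$, the threshold $T^*$ therefore satisfies $(1-q_+)F_+^*(T^*)\le2\eta+o_\p(1)$. By Theorem~\ref{t:gauss}(b),
\[
\limsup\pow\le\frac{4\eta}{(1-q)\alpha},
\]
which is at most $\epsilon$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
For $i\ge2$, apply Proposition~\ref{p:fail} with sampling rate $\delta\wedge(2-1/i)$, level $1-1/i$ and $\epsilon=1/i$. Choose increasing $p_i$ such that, for $p\ge p_i$, the $i$th construction has $\pow\le2/i$ and $\p[\sd=\infty]\le1/i$, and its ratios $n/p$ and $k/p$ are within $1/i$ of their limits. Use this construction for $p_i\le p<p_{i+1}$. The power is nondecreasing in $q$, so it tends to zero at every fixed level.
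\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:subset}]
(a) The pilot is almost surely unique and is equivariant under swaps, and $\uP$ commutes with swaps. So the scores have the sign-flip property, and $\fdr\le q$.

Let $h:=\check\ut-\ut$. For large $p$ the vector $\ut$ is feasible in \eqref{e:subset}, so $\|\bZ_1h\|\le2\|\bY_1-\bZ_1\ut\|\le Cn$ with probability tending to one. The vector $h$ lies in the span of $\ut$ and at most $\alpha'p$ basis vectors. Since $\alpha'<\delta'$, Lemma~\ref{l:sparse} applied to the first $n_1$ rows gives $h^\top\uS h\le Cn$ with probability tending to one.

Condition on the first sample. Then $\check\ut^u_j-\check\ut_j$ is an average of $n_2$ independent products of two centered jointly Gaussian variables. These have variances $\uP_{jj}$ and $n\sigma^2+h^\top\uS h$, and covariance $-h_j$. So $\check\ut^u_j$ has mean $\ut_j$ and variance at most
\[
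2\uP_{jj}(n\sigma^2+h^\top\uS h)/n_2\le C\uP_{jj}.
\]
If $L=0$, Chebyshev's inequality gives \eqref{e:suff} for these scores, and consistency follows as before.

(b) Knockoffs are only additional randomization, so consider any randomized function of $(\bX,\bY)$. To decide whether $j\in\cH_1$, give it also the set $A:=\cH_1\setminus\{j\}$. Conditionally on $(\bX,A)$, the law of $\bY$ is $\cN(0,\Gamma)$ if $j$ is null and $\cN(0,\Gamma+\bX_j\bX_j^\top)$ otherwise, where $\Gamma:=\bX_A\bX_A^\top+n\sigma^2I$. Since $|A|/p\to\alpha>\delta$, with probability tending to one
\[
\bX_j^\top\Gamma^{-1}\bX_j\le\frac{\|\bX_j\|^2}{\lambda_{\min}(\bX_A\bX_A^\top)}\le\kappa:=\frac{2\delta}{(\sqrt\alpha-\sqrt\delta)^2}.
\]
The total variation distance between the two laws is then at most that between $\cN(0,1)$ and $\cN(0,1+\kappa)$, which is less than one. So each index is misclassified with probability at least $c(\alpha,\delta)-o(1)$. Finally, the expected number of misclassified indices is at most $p\,\{\fdr+(1-\pow)\}$.
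\end{proof}

\end{document}
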